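\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\td}{\tau_\partial}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{hyp}{Assumption}

\begin{document}

\title{Uniform convergence of conditional distributions for Lotka--Volterra processes with general interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Lotka--Volterra populations conditioned on the coexistence of all species. For birth and death processes with intraspecific competition, we prove exponential convergence to a quasi-stationary distribution, uniformly in the initial distribution, as soon as the interaction matrix has no nonnegative null vector. This includes all invertible matrices, with cooperation and predation of any strength; a process which explodes is killed at its explosion time. The conclusion fails on a hypersurface of matrices. For Feller diffusions, invertibility is not sufficient, and we obtain uniform convergence under a condition on the dynamics at infinity. Both results follow from a general criterion comparing the survival probability with a small power of a hitting probability.
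\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $(X_t,t\geq0)$ be a Markov process on a space $E$, sent to a cemetery point $\partial$ at time $\td$. A probability measure $\nu_{QSD}$ on $E$ is quasi-stationary if $\PP_{\nu_{QSD}}(X_t\in\cdot\mid t<\td)=\nu_{QSD}$ for all $t\geq 0$. We say that \emph{uniform convergence} holds if there are such a measure and constants $C,\omega>0$ with
\begin{equation}
\label{eq:unif}
\|\PP_\mu(X_t\in\cdot\mid t<\td)-\nu_{QSD}\|_{TV}\leq Ce^{-\omega t}
\end{equation}
for all $t\geq0$ and all probability measures $\mu$ on $E$. The quasi-stationary distribution is then unique. The purpose of this paper is to find how far~\eqref{eq:unif} extends among Lotka--Volterra models with $d\geq2$ species, absorbed at the first extinction of a species.

Champagnat and Villemonais~\cite{CV21} proved~\eqref{eq:unif} for competitive Feller diffusions, and for birth and death processes whose interaction matrix $A$ satisfies
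\begin{equation}
\label{eq:copos}
x\cdot Ax>0,\quad\forall x\in\RR_+^d\setminus\{0\}.
\end{equation}
This condition gives the total population size a negative quadratic drift. Hansen and Wiuf~\cite{HW} extended the method to reaction networks, with a weighted total size. Criteria for non-uniform convergence, with applications to both models, are given in~\cite{CV23}. For diffusions, Cattiaux and M\'el\'eard~\cite{CM} treated reversible competitive and weakly cooperative systems. Hening, Qi, Shen and Yi~\cite{HQSY} obtained exponential convergence from each initial distribution under dissipativity conditions, which allow for weak cooperation and predation.

We show that no dissipativity is needed. Our processes may explode, and $\td$ always denotes the minimum of the explosion time and of the first time at which a coordinate vanishes. For non-explosive processes this is the usual absorption time.

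\medskip
The Lotka--Volterra birth and death process evolves in $E=\NN^d$, where $\NN=\{1,2,\ldots\}$. Writing $(e_i)$ for the canonical basis, it jumps from $n$ to $n+e_i$ at rate $n_ib_i(n)$ and to $n-e_i$ at rate $n_id_i(n)$, with
\[
b_i(n)=\lambda_i+\sum_{j=1}^d\gamma_{ij}n_j,\qquad d_i(n)=\mu_i+\sum_{j=1}^dc_{ij}n_j .
\]
Here $\lambda_i,\mu_i>0$ and $\gamma_{ij},c_{ij}\geq0$. The interaction matrix is $A=(c_{ij}-\gamma_{ij})_{i,j}$. Our main result is the following.

\begin{thm}
\label{thm:BD}
Assume that $c_{ii}>0$ for all $i$ and that
\begin{equation}
\label{eq:kernel}
Ax\neq0,\quad\forall x\in\RR_+^d\setminus\{0\}.
\end{equation}
Then the Lotka--Volterra birth and death process has a unique quasi-stationary distribution and satisfies~\eqref{eq:unif}. In particular, this holds whenever $A$ is invertible and all the $c_{ii}$ are positive.
\end{thm}

Both hypotheses follow from~\eqref{eq:copos}, so this extends~\cite[Thm.~1.1]{CV21} to Lebesgue-almost all values of the parameters. For example, $A$ may be antisymmetric and invertible, with $c_{ii}=\gamma_{ii}>0$. This is a non-explosive predator--prey system with no net self-regulation. As another example, take two species with $c_{11}=c_{22}=1$, $\gamma_{12}=\gamma_{21}=k\geq0$, and no other interaction. Condition~\eqref{eq:copos} means $k<1$. By Theorem~\ref{thm:BD} and Proposition~\ref{prop:sharp} below, uniform convergence holds if and only if $k\neq1$.

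\medskip
The Lotka--Volterra Feller diffusion is the solution in $\RR_+^d$, up to its explosion time, of
\begin{equation}
\label{eq:SDE}
dX^i_t=\sqrt{\sigma_iX^i_t}\,dB^i_t+X^i_t\big(r_i-(AX_t)_i\big)\,dt,\quad 1\leq i\leq d,
\end{equation}
where the $B^i$ are independent Brownian motions, $\sigma_i>0$, $r_i\in\RR$, and $A$ is a real matrix. Now $E=(0,\infty)^d$. We call $A$ \emph{nondegenerate} if no $x\in\RR_+^d\setminus\{0\}$ satisfies $x_i(Ax)_i=0$ for all $i$. This is true if the principal minors of $A$ are nonzero. The matrix is \emph{strictly semimonotone} if every $x\in\RR_+^d\setminus\{0\}$ satisfies $x_i(Ax)_i>0$ for some $i$.

\begin{thm}
\label{thm:SDE}
Let $A$ be nondegenerate. The diffusion~\eqref{eq:SDE} satisfies~\eqref{eq:unif} in each of the following cases:
\begin{itemize}
\item[(i)] $d=2$;
\item[(ii)] $DA$ is symmetric for some diagonal matrix $D$ with positive diagonal;
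\item[(iii)] the solution of~\eqref{eq:SDE} is non-explosive from every point of $\RR_+^d$.
\end{itemize}
Moreover, (iii) holds if and only if $A$ is strictly semimonotone.
\end{thm}

The competitive matrices of~\cite[Thm.~1.2]{CV21} are strictly semimonotone. Cases (i) and (ii) include explosive systems. All three are consequences of Theorem~\ref{thm:acyclic}, which only requires that the quadratic part of the drift have no approximate cycle.

The next result shows that neither hypothesis of Theorem~\ref{thm:BD} can be dropped, and that~\eqref{eq:kernel} is not enough for diffusions.

\begin{prop}
\label{prop:sharp}
\begin{itemize}
\item[(i)] Suppose that $Ay=0$ for some $y\in(0,\infty)^d$, and that the other $d-1$ eigenvalues of $\mathrm{diag}(y)A$ have positive real parts. Then~\eqref{eq:unif} fails in both models, whatever the remaining parameters.
\item[(ii)] In both models, there are examples with $d=2$ and $A$ invertible for which~\eqref{eq:unif} fails.
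\end{itemize}
\end{prop}

The matrices in (i) form a nonempty relatively open subset of $\{\det A=0\}$. Hence, when the $c_{ii}$ are positive, the set of birth and death processes without uniform convergence has codimension exactly one. We do not classify all the singular matrices. For diffusions, we do not know whether~\eqref{eq:unif} holds for almost every $A$ in the explosive regime when $d\geq3$.

\medskip
As in~\cite{CV21}, we rely on~\cite[Thm.~2.1]{CV16}. For a process with $\td<\infty$ a.s.\ and $\PP_x(t<\td)>0$ for all $x$ and $t$, it states that~\eqref{eq:unif} is equivalent to the existence of a probability measure $\nu$ on $E$ and of constants $t_0,c_1,c_2>0$ such that, for all $x\in E$,
\begin{itemize}
\item[(A1)] $\PP_x(X_{t_0}\in\cdot\mid t_0<\td)\geq c_1\nu$;
\item[(A2)] $\PP_\nu(t<\td)\geq c_2\PP_x(t<\td)$ for all $t\geq0$.
\end{itemize}
Condition (A1) asks that the probability of surviving and the probability of returning to a compact set agree up to a constant factor. Without dissipativity, both can be exponentially small, with unknown exponents. We first show that it suffices to bound the former, for small times, by an arbitrarily small power of the latter. For birth and death processes, we then obtain this bound by thinning. Informally, if individuals are progressively deleted from a surviving population, the result is a population which returns to small sizes, and its logarithmic cost is at most a constant times the original one.

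The general criterion is stated in Section~\ref{sec:criterion} and proved in Section~\ref{sec:proof}. Theorem~\ref{thm:BD}, Theorem~\ref{thm:SDE} and Proposition~\ref{prop:sharp} are proved in Sections~\ref{sec:BD}, \ref{sec:SDE} and~\ref{sec:sharp}. Throughout, $|x|=\sum_i|x_i|$, and $c,C$ are positive constants whose values may change from line to line.

\section{A general criterion for uniform convergence}
\label{sec:criterion}

\subsection{Definitions and notations}

Let $X$ be a strong Markov process on a metric space $E$, right-continuous on $[0,\td)$. Unless otherwise stated, functions on $E$ are extended by $0$ outside $E$. We set
\[
P_tf(x)=\EE_x[f(X_t);\,t<\td],\qquad u_t(x)=\PP_x(t<\td),
\]
and we assume that $u_t>0$ on $E$ for all $t$. Let $K_1\subset K_2\subset\cdots$ be closed subsets of $E$ whose entrance times $T_n=\inf\{t\geq0:X_t\in K_n\}\in[0,\infty]$ are stopping times. Define
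\[
\varphi(x)=\EE_x\big[e^{-T_1}\big].
\]
The strong Markov property gives $\EE_x[e^{-T}\varphi(X_T);\,T<\infty]\leq\varphi(x)$ for every stopping time $T$. Hence, by Jensen's inequality,
\begin{equation}
\label{eq:excessive}
\EE_x[\varphi(X_T)^\alpha;\,T\leq t]\leq e^t\varphi(x)^\alpha,\quad\forall t\geq0,\ \forall\alpha\in(0,1].
\end{equation}

\subsection{A criterion based on a fractional survival bound}

The first assumption takes the place of the pair of Lyapunov functions used in~\cite{CV21}.

\begin{hyp}
\label{hyp:frac}
There exist $\alpha\in(0,1)$ and $m,C>0$ such that
\[
u_t(x)\leq\exp(Ct^{-m})\,\varphi(x)^\alpha,\quad\forall x\in E,\ \forall t\in(0,1].
\]
\end{hyp}

The other two are variants of Assumptions~2 and~3 of that paper.

\begin{hyp}
\label{hyp:local}
There exist a probability measure $\nu$ on $K_1$ and, for all $n\geq1$, constants $a_n,D_n>0$ such that
\begin{align*}
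\PP_x(X_t\in\cdot)&\geq a_n\nu,&&\forall x\in K_1,\ \forall t\in[1,n],\\
u_t(x)&\leq D_n\,\nu(u_t),&&\forall x\in K_n,\ \forall t\geq0.
\end{align*}
\end{hyp}

\begin{hyp}
\label{hyp:down}
We have $\sup_{x\in E}\PP_x(1<T_n\wedge\td)\to0$ as $n\to\infty$.
\end{hyp}

\begin{thm}
\label{thm:general}
Under Assumptions~\ref{hyp:frac}, \ref{hyp:local} and~\ref{hyp:down}, the process has a unique quasi-stationary distribution and satisfies~\eqref{eq:unif}.
\end{thm}

\section{Proof of Theorem~\ref{thm:general}}
\label{sec:proof}

It is enough to check (A1) and (A2). The requirement $\td<\infty$ is harmless, since killing at an independent exponential time changes neither these conditions nor the conditional distributions. Step~1 is an iteration along a summable sequence of times, in the spirit of the theory of intrinsic ultracontractivity~\cite{DS}.

\medskip\noindent\emph{Step 1: the exponent $\alpha$ can be replaced by $1$.}
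Suppose that $u_s\leq e^B\varphi^{1-\varepsilon}$ for some $s,B\geq0$ and $\varepsilon\in(0,1]$. For $t\in(0,1]$, H\"older's inequality, \eqref{eq:excessive} and Assumption~\ref{hyp:frac} give
\[
u_{s+t}=P_tu_s\leq e^B(P_t\varphi)^{1-\varepsilon}u_t^{\varepsilon}\leq\exp\big(B+t+C\varepsilon t^{-m}\big)\,\varphi^{1-(1-\alpha)\varepsilon}.
\]
Start from $s=B=0$ and $\varepsilon=1$, and apply this with $t=k^{-2}$ for $k=1,2,\ldots$ in turn. We have $\sum_kk^{-2}<2$ and $\sum_k(1-\alpha)^{k-1}k^{2m}<\infty$. Since $u_t$ is nonincreasing in $t$, we obtain in the limit
\[
u_2\leq C_0\varphi
\]
for some finite constant $C_0$.

\medskip\noindent\emph{Step 2: proof of (A1).}
Fix an integer $n\geq2$ with $C_0e^{-n}\leq1/2$. Since $\varphi(x)\leq\PP_x(T_1\leq n)+e^{-n}u_2(x)$, Step~1 gives $u_2(x)\leq2C_0\PP_x(T_1\leq n)$. By the strong Markov property at $T_1$,
\[
\PP_x(X_{n+1}\in\cdot)\geq a_{n+1}\PP_x(T_1\leq n)\,\nu\geq\frac{a_{n+1}}{2C_0}\,u_{n+1}(x)\,\nu .
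\]

\medskip\noindent\emph{Step 3: proof of (A2).}
Choose $n$ such that $\sup_x\PP_x(1<T_n\wedge\td)\leq a_1/2$. Distinguishing whether or not $T_n\leq1$, we get for all integers $k\geq0$
\[
\|u_{k+1}\|_\infty\leq D_n\nu(u_k)+\frac{a_1}2\|u_k\|_\infty .
\]
Moreover, $\nu(u_{k+1})\geq a_1\nu(u_k)$. The ratios $m_k=\|u_k\|_\infty/\nu(u_k)$ therefore satisfy $m_{k+1}\leq D_n/a_1+m_k/2$, so they are bounded. For $t\in[k,k+1]$, we conclude that $\|u_t\|_\infty\leq m_k\nu(u_k)\leq m_k\nu(u_t)/a_1$.\qed

\section{Application to Lotka--Volterra birth and death processes}
\label{sec:BD}

We work under the hypotheses of Theorem~\ref{thm:BD}. For $n\in E=\NN^d$, let
\[
Lf(n)=\sum_{i=1}^dn_ib_i(n)[f(n+e_i)-f(n)]+\sum_{i=1}^dn_id_i(n)[f(n-e_i)-f(n)].
\]
If $f,g$ are positive on $E$ and vanish outside $E$, and if $s\in(0,1)$, the inequality of arithmetic and geometric means gives
\begin{equation}
\label{eq:AMGM}
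\frac{L(f^sg^{1-s})}{f^sg^{1-s}}\leq s\,\frac{Lf}f+(1-s)\,\frac{Lg}g .
\end{equation}

Take $K_k=\{n\in E:|n|\leq d+k-1\}$, so that $K_1$ consists of the point $o=(1,\ldots,1)$. Conditioning on the first jump shows that $L\varphi=\varphi$ on $E\setminus\{o\}$. As $\varphi$ is maximal at $o$, we have $L\varphi(o)\leq0$. If $n\neq o$ and $n_i$ is a largest coordinate of $n$, then $n-e_i\in E$ and
\[
\varphi(n)\geq\frac{c_{ii}n_i^2}{1+C|n|^2}\,\varphi(n-e_i)\geq c\,\varphi(n-e_i).
\]
Consequently,
\begin{equation}
\label{eq:phi}
L\varphi(n)\leq\varphi(n)\quad\text{and}\quad\varphi(n)\geq e^{-C|n|},\quad\forall n\in E.
\end{equation}

The proof uses two lemmas. The first one says that large populations are absorbed at a rate proportional to their size. It is the only place where~\eqref{eq:kernel} is used.

\begin{lem}
\label{lem:V}
There exist $V:E\to(0,\infty)$ and $\kappa>0$ such that, for all $n\in E$,
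\[
|\log V(n)|\leq C\log(1+|n|)\quad\text{and}\quad LV(n)\leq(C-\kappa|n|)V(n).
\]
\end{lem}

The second one is the thinning inequality. Given $n\in E$ and $\rho\in(0,1]$, let $Y=(Y_1,\ldots,Y_d)$ have independent coordinates, with $Y_i-1$ binomial of parameters $(n_i-1,\rho)$. Thus one individual of each species is kept, and each of the others is kept with probability $\rho$. Define
\[
F_\rho(n)=\exp\Big(\tfrac12\,\EE\log\varphi(Y)\Big).
\]
This is a smooth function of $\rho$ and, by~\eqref{eq:phi},
\begin{equation}
\label{eq:F}
F_1=\sqrt\varphi\quad\text{and}\quad F_\rho(n)\geq e^{-C(1+\rho|n|)}.
\end{equation}

\begin{lem}
\label{lem:thin}
There exists a constant $C$ such that, for all $n\in E$, $\rho\in(0,1]$ and $\theta\geq0$,
\[
LF_\rho(n)-\theta\rho\,\partial_\rho F_\rho(n)\leq C\big(|n|+\rho^{-1}+\rho\theta^2\big)F_\rho(n).
\]
\end{lem}

We deduce the theorem first, and prove the lemmas in Subsections~\ref{sec:pfV} and~\ref{sec:pfthin}.

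\subsection{Proof of Theorem~\ref{thm:BD}}

\noindent\emph{Step 1: time spent in a shell.}
For $M\geq1$, let $\Sigma_M=\{n\in E:M\leq|n|<2M\}$ and $\ell^M_t=\int_0^t\one_{\Sigma_M}(X_s)\,ds$. We prove that, for some $\alpha\in(0,1/2)$,
\begin{equation}
\label{eq:shell}
\PP_n\big(\ell^M_1>M^{-1/4}\big)\leq\exp\Big(CM^{1/2}-\frac\kappa2M^{3/4}\Big)\varphi(n)^\alpha,\quad\forall n\in E,\ \forall M\geq1.
\end{equation}
By the strong Markov property at the entrance time of $\Sigma_M$ and by~\eqref{eq:excessive}, we may assume that $n\in\Sigma_M$. Set
\[
\rho_t=M^{-1/2}+(1-M^{-1/2})e^{-\sqrt Mt},\qquad\theta_t=-\dot\rho_t/\rho_t\in[0,\sqrt M],
\]
and $\psi(t)=\rho_t^{-1}+\rho_t\theta_t^2\geq1$. Since $\rho_t\theta_t^2\leq\sqrt M|\dot\rho_t|$, we have $\int_0^1\psi(t)\,dt\leq2\sqrt M$. Since $e^{-z}\leq z^{-2}$ for $z>0$, we have $\rho_t\leq2M^{-1/2}$ for $t\geq M^{-1/4}$.

Let $U_t=F_{\rho_t}^{2\alpha}V^{1-2\alpha}$. By~\eqref{eq:AMGM} and the two lemmas, at every $x\in E$,
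\[
\frac{(\partial_t+L)U_t}{U_t}\leq2\alpha C\big(|x|+\psi(t)\big)+(1-2\alpha)(C-\kappa|x|)\leq C'\psi(t)-\frac\kappa2|x|,
\]
provided that $\alpha$ is small enough. Neither $\alpha$ nor $C'$ depends on $M$. Hence
\[
\xi_t=\one_{t<\td}\,U_t(X_t)\exp\int_0^t\Big(\frac\kappa2|X_s|-C'\psi(s)\Big)ds,
\]
stopped when $X$ leaves any finite subset of $E$, is a nonnegative supermartingale.

Let $T=\inf\{t:\ell^M_t>M^{-1/4}\}$. On $\{T\leq1\}$, we have $M^{-1/4}\leq T<\td$, $X_T\in\Sigma_M$ and $\int_0^T|X_s|\,ds\geq M^{3/4}$. By~\eqref{eq:F} and the bound on $\log V$, it follows that $\xi_T\geq\exp(\frac\kappa2M^{3/4}-C\sqrt M)$ on this event, while $\xi_0\leq e^{C\sqrt M}\varphi(n)^\alpha$. Optional stopping and Fatou's lemma give $\EE_n[\xi_T;\,T\leq1]\leq\xi_0$, which proves~\eqref{eq:shell}.

\medskip\noindent\emph{Step 2: Assumptions~\ref{hyp:frac} and~\ref{hyp:down}.}
Let $R_M$ be the entrance time of $\{n\in E:|n|\leq M\}$. Let $t\in(0,1]$, and let $j\geq0$ be an integer such that $\sum_{k\geq j}2^{-k/4}<t$. On $\{t<R_{2^j}\wedge\td\}$ we have $\sum_{k\geq j}\ell_1^{2^k}\geq t$, so that $\ell^{2^k}_1>2^{-k/4}$ for some $k\geq j$. Therefore
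\[
\PP_n(t<R_{2^j}\wedge\td)\leq\varphi(n)^\alpha\sum_{k\geq j}\exp\Big(C2^{k/2}-\frac\kappa22^{3k/4}\Big).
\]
The series converges. Taking $t=1$ and $j\to\infty$ proves Assumption~\ref{hyp:down}. On the other hand, \eqref{eq:excessive} and~\eqref{eq:phi} give $\PP_n(R_{2^j}\leq t)\leq\exp(C2^j)\varphi(n)^\alpha$. The smallest admissible $j$ satisfies $2^j\leq Ct^{-4}$. Adding the two bounds for this $j$ proves Assumption~\ref{hyp:frac} with $m=4$.

\medskip\noindent\emph{Step 3: Assumption~\ref{hyp:local}.}
Take $\nu=\delta_o$. We have $\PP_o(X_t=o)\geq e^{-Ct}$. Moreover, $u_t(o)\geq\PP_o(X\text{ hits }n)\,u_t(n)$ for all $n\in E$. This is enough, because the process is irreducible on $E$ and the sets $K_k$ are finite. Theorem~\ref{thm:general} now applies.\qed

\subsection{Proof of Lemma~\ref{lem:V}}
\label{sec:pfV}

We start from a discrete version of the monomial Lyapunov functions obtained by separation in the deterministic theory~\cite[Sec.~5.2]{HS}. We then correct it near the boundary.

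\medskip\noindent\emph{Step 1: a monomial function.}
By~\eqref{eq:kernel}, the compact convex set $\{Ax:x\in\RR_+^d,\,|x|=1\}$ does not contain $0$. So there are $p\in[-\frac12,\frac12]^d$ and $\kappa_0>0$ with $p\cdot Ax\geq2\kappa_0|x|$ on $\RR_+^d$. Let
\[
V_0(n)=\prod_{i=1}^d\prod_{k=1}^{n_i-1}\Big(1+\frac{p_i}k\Big),\quad n\in E.
\]
Then $|\log V_0(n)|\leq C\log(1+|n|)$ and $n_i[V_0(n+e_i)/V_0(n)-1]=p_i$. If $n_i\geq2$,
\[
n_i\Big[\frac{V_0(n-e_i)}{V_0(n)}-1\Big]=-p_i-\frac{p_i(1-p_i)}{n_i-1+p_i}\leq-p_i+\frac3{n_i}.
\]
If $n_i=1$, the left-hand side is $-1$ and the same bound holds. Hence
\begin{equation}
\label{eq:V0}
\frac{LV_0(n)}{V_0(n)}\leq C-2\kappa_0|n|+3\sum_i\frac{d_i(n)}{n_i}\leq C-\kappa_0|n|+C|n|\one_G(n),
\end{equation}
where $G=\{n\in E:3\sum_id_i(n)/n_i>\kappa_0|n|\}$.

\medskip\noindent\emph{Step 2: the correction.}
Let $h_i(n)=\varepsilon d_i(n)/|n|$, with $\varepsilon>0$ so small that $h_i\leq1/2$ on $E$. Set $g_i(n)=h_i(n)^{n_i}$ on $E$, and $g_i=1$ outside $E$.

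A jump of coordinate $j$ within $E$ multiplies $h_i$ by at least $1-1/n_j$. By Bernoulli's inequality, any jump of coordinate $j$ multiplies $g_i$ by at least $1-n_i/n_j$; this is trivial if $j=i$ or if the jump leaves $E$. The jumps of coordinate $j$ have total rate at most $Cn_j|n|$. For a death of type $i$, we use instead
\[
g_i(n-e_i)\geq e^{-1}h_i(n)^{n_i-1}=\frac{g_i(n)}{e\,h_i(n)},
\]
which follows from $(1-1/n_i)^{n_i-1}\geq e^{-1}$ if $n_i\geq2$, and is clear if $n_i=1$. Thus
\[
Lg_i(n)\geq\Big(\frac1{e\varepsilon}-C\Big)n_i|n|\,g_i(n),
\]
with $C$ independent of $\varepsilon$. Fix $\varepsilon$ such that $Lg_i(n)\geq|n|g_i(n)$ for all $i$ and $n$.

If $n\in G$, some index $i$ satisfies $d_i(n)/|n|\geq\kappa_0n_i/(3d)$. Then $n_i\leq C$ and $h_i(n)\geq c$, so that $g_i(n)\geq c$. The function $W=1-\frac1d\sum_ig_i$ therefore vanishes outside $E$, takes values in $[1/2,1]$ on $E$, and satisfies $LW/W\leq-c|n|\one_G$. By~\eqref{eq:AMGM} and~\eqref{eq:V0}, $V=V_0^sW^{1-s}$ has the required properties for small $s>0$.\qed

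\subsection{Proof of Lemma~\ref{lem:thin}}
\label{sec:pfthin}

Fix $n$, $\rho$ and $\theta$, and define the random variables
\[
z_i^\pm=\sqrt{\frac{\varphi(Y\pm e_i)}{\varphi(Y)}},\qquad\pi_i=\frac{Y_i-1}{n_i-1}\in[0,1],
\]
with $\pi_i=0$ if $n_i=1$. When $Y_i=1$ we have $z_i^-=0$, and the products $\pi_i\log z_i^-$ and $(Y_i-1)\log z_i^-$ are taken to be $0$.

\medskip\noindent\emph{Step 1: reduction to a comparison of jump rates.}
Replacing $n_i$ by $n_i+1$ adds one Bernoulli trial. If $n_i\geq2$, replacing $n_i$ by $n_i-1$ amounts to removing a uniformly chosen trial, which is a success with conditional probability $\pi_i$. Hence
\[
\log\frac{F_\rho(n+e_i)}{F_\rho(n)}=\EE[\rho\log z_i^+],\qquad
\log\frac{F_\rho(n-e_i)}{F_\rho(n)}=\EE[\pi_i\log z_i^-]\quad(n_i\geq2).
\]
Jensen's inequality and the bound $z^a-1\leq a(z-1)$ for $a\in[0,1]$ yield
\[
\frac{F_\rho(n+e_i)}{F_\rho(n)}-1\leq\EE[\rho(z_i^+-1)],\qquad
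\frac{F_\rho(n-e_i)}{F_\rho(n)}-1\leq\EE[\pi_i(z_i^--1)].
\]
The last inequality also holds for $n_i=1$, where it reads $-1\leq0$. A binomial variable $B$ with success probability $\rho$ satisfies $\rho\,\partial_\rho\EE f(B)=\EE[B(f(B)-f(B-1))]$. This gives
\[
-\rho\,\partial_\rho\log F_\rho(n)=\sum_i\EE[(Y_i-1)\log z_i^-]\leq\sum_i\EE[(Y_i-1)(z_i^--1)].
\]
Now set
\begin{align*}
w_i^+&=\rho n_ib_i(n),&v_i^+&=Y_ib_i(Y)/\rho,\\
w_i^-&=\pi_in_id_i(n)+\theta(Y_i-1),&v_i^-&=Y_id_i(Y)/\rho,
\end{align*}
and $\chi(w,v)=(w-v)^2/v$. For $v>0$, the inequality $(vz-w)^2\geq0$ is equivalent to $2w(z-1)\leq v(z^2-1)+\chi(w,v)$. Moreover, by~\eqref{eq:phi},
\[
\sum_{i,\pm}v_i^\pm\big((z_i^\pm)^2-1\big)=\frac{L\varphi(Y)}{\rho\,\varphi(Y)}\leq\frac1\rho .
\]
Combining these facts, we obtain
\begin{equation}
\label{eq:chi}
\frac{LF_\rho(n)-\theta\rho\,\partial_\rho F_\rho(n)}{F_\rho(n)}\leq\sum_{i,\pm}\EE[w_i^\pm(z_i^\pm-1)]\leq\frac1{2\rho}+\frac12\sum_{i,\pm}\EE\chi(w_i^\pm,v_i^\pm).
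\end{equation}
The right-hand side no longer involves $\varphi$. To estimate it, note that $\chi(w,v)=w^2/v-2w+v$ is homogeneous of degree one and, by the Cauchy--Schwarz inequality, subadditive in $(w,v)$.

\medskip\noindent\emph{Step 2: binomial moments.}
Let $m_i=\rho n_i$. Since $\EE Y_i=m_i+1-\rho$ and $\mathrm{Var}\,Y_i\leq m_i$,
\[
\EE Y_i\leq m_i+1,\qquad\EE(Y_i-m_i)^2\leq m_i+1,\qquad\EE Y_i^2\leq m_i^2+3m_i+1.
\]
For $k\geq1$, shifting the index in the binomial sum gives
\[
\EE\frac1{Y_i(Y_i+1)\cdots(Y_i+k-1)}=\frac{\PP(\mathrm{Bin}(n_i-1+k,\rho)\geq k)}{\rho^kn_i(n_i+1)\cdots(n_i+k-1)}\leq m_i^{-k}.
\]
As $\frac1{y^2}\leq\frac1{y(y+1)}+\frac3{y(y+1)(y+2)}$ for $y\geq1$, we deduce
\[
\EE Y_i^{-1}\leq m_i^{-1},\qquad\EE Y_i^{-2}\leq m_i^{-2}+3m_i^{-3}.
\]

\medskip\noindent\emph{Step 3: births.}
By subadditivity,
\[
\chi(w_i^+,v_i^+)\leq\lambda_i\chi(m_i,Y_i/\rho)+\rho^{-1}\sum_j\gamma_{ij}\chi(m_im_j,Y_iY_j).
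\]
Step~2 gives $\EE\chi(m_i,Y_i/\rho)\leq2n_i+\rho^{-1}$ and $\EE\chi(m_i^2,Y_i^2)\leq6m_i+1$. For $j\neq i$, independence gives $\EE\chi(m_im_j,Y_iY_j)\leq m_i+m_j+1$. Hence $\EE\chi(w_i^+,v_i^+)\leq C(|n|+\rho^{-1})$.

\medskip\noindent\emph{Step 4: deaths.}
Write $\delta=d_i(n)$ and $\delta'=d_i(Y)/\rho$, so that $v_i^-=Y_i\delta'$. Since $\pi_in_i=Y_i-1+\pi_i\leq Y_i$, we have
\[
w_i^--v_i^-=\pi_in_i(\delta-\delta')-(1-\pi_i)\delta'+\theta(Y_i-1),
\]
and therefore
\[
\tfrac13\chi(w_i^-,v_i^-)\leq Y_i\chi(\delta,\delta')+\delta'+\theta^2Y_i/\delta'.
\]
The last term is at most $\rho\theta^2/c_{ii}$, and $\EE\delta'\leq C(|n|+\rho^{-1})$. For the first term, subadditivity gives
\[
\chi(\delta,\delta')\leq\rho^{-1}\Big(\mu_i+\sum_jc_{ij}\chi(m_j,Y_j)\Big).
\]
We have $\EE[Y_i\chi(m_j,Y_j)]\leq m_i+1$ for all $j$. Indeed, for $j=i$ this expectation is $\EE(Y_i-m_i)^2$, and for $j\neq i$ we use independence and $\EE\chi(m_j,Y_j)\leq1$. Hence $\EE\chi(w_i^-,v_i^-)\leq C(|n|+\rho^{-1}+\rho\theta^2)$. In view of~\eqref{eq:chi}, the lemma is proved.\qed

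\section{Application to Lotka--Volterra Feller diffusions}
\label{sec:SDE}

Here $L=\sum_i\big[\frac12\sigma_ix_i\partial_i^2+x_i(r_i-(Ax)_i)\partial_i\big]$. Let $\Phi$ be the flow on $\RR_+^d\setminus\{0\}$ of
\begin{equation}
\label{eq:flow}
\dot x_i=-x_i(Ax)_i/|x|,\quad1\leq i\leq d.
\end{equation}
This vector field is homogeneous of degree one and globally Lipschitz on $\RR_+^d$. With $a=\max_{i,j}|A_{ij}|$, we have $e^{-as}|x|\leq|\Phi_s(x)|\leq e^{as}|x|$.

\begin{dfn}
An \emph{$(\varepsilon,S)$-chain} is a sequence $x^0,x^1,\ldots$ in $\RR_+^d\setminus\{0\}$ with $|x^{k+1}-\Phi_S(x^k)|\leq\varepsilon|x^k|$ for all $k$. A finite chain $x^0,\ldots,x^m$ is \emph{closed} if $m\geq1$ and $x^m=x^0$. The matrix $A$ is \emph{acyclic} if, for some $\varepsilon,S>0$, there is no closed $(\varepsilon,S)$-chain.
\end{dfn}

This is a scale-invariant form of the absence of chain recurrence in the sense of Conley~\cite{Conley}. Chains were used to study quasi-stationary distributions in a small-noise limit in~\cite{FS}.

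\begin{thm}
\label{thm:acyclic}
If $A$ is acyclic, the diffusion~\eqref{eq:SDE} satisfies~\eqref{eq:unif} for all $\sigma_i>0$ and $r_i\in\RR$.
\end{thm}

We compare $X$ with $\Phi$ after a time change. Let $\zeta=\int_0^{\td}|X_t|\,dt$, and define $(Z_s,s<\zeta)$ by $Z_s=X_t$ when $s=\int_0^t|X_v|\,dv$. Then $Z$ solves~\eqref{eq:flow} perturbed by the bounded drift $r_iZ^i/|Z|$ and by continuous martingales $N^i$ with $\langle N^i\rangle_s\leq\sigma_is$. For fixed $S$, Gronwall's lemma and the exponential martingale inequality give
\begin{equation}
\label{eq:gronwall}
\PP_x\Big(\sup_{s\leq S,\,s<\zeta}|Z_s-\Phi_s(x)|>z\Big)\leq Ce^{-cz^2},\quad\forall x\in E,\ \forall z\geq0.
\end{equation}
If $kS<\zeta$, we call \emph{step $k$} the path of $Z$ on $[kS,(k+1)S]\cap[0,\zeta)$. Given $\varepsilon\in(0,e^{-aS}/2]$, this step is \emph{good} if $|Z_{kS+s}-\Phi_s(Z_{kS})|\leq\varepsilon|Z_{kS}|$ throughout, and \emph{bad} otherwise. We shall use two facts:
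\begin{itemize}
\item[(S1)] given the past, step $k$ is bad with probability at most $C\exp(-c|Z_{kS}|^2)$;
\item[(S2)] if step $k$ is good, it lasts at most $C/|Z_{kS}|$ in the time scale of $X$.
\end{itemize}
The first is~\eqref{eq:gronwall}. The second holds because $|Z|\geq e^{-aS}|Z_{kS}|/2$ during a good step.

\subsection{Proof of Theorem~\ref{thm:acyclic}}

Let $\underline x=1\wedge\min_ix_i$, and let $R_M$ be the entrance time of $\{x\in E:|x|\leq M\}$. We take $K_n=\{x:|x|\leq nN_0,\ \underline x\geq1/(nN_0)\}$, where $N_0>d$ is fixed in Step~1.

\medskip\noindent\emph{Step 1: a lower bound on $\varphi$.}
For $g(x)=\prod_ix_i^2e^{-Bx_i^2}$, we have
\[
\frac{Lg}g=\sum_i\Big[\sigma_i\Big(\frac1{x_i}-5Bx_i+2B^2x_i^3\Big)+2(1-Bx_i^2)\big(r_i-(Ax)_i\big)\Big].
\]
The cubic terms sum to at least $(cB^2-CB)|x|^3$. For $B$ large, $Lg/g$ thus tends to $+\infty$ at infinity and at the boundary. Fix $N_0$ such that $Lg\geq g$ outside $K_1$. As $g$ tends to $0$ at infinity and at the boundary, $e^{-t}g(X_t)$ stopped at $T_1$ is a bounded submartingale. Hence $g\leq\|g\|_\infty\varphi$, and
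\begin{equation}
\label{eq:lower}
\underline x^{\,2d}\leq Ce^{B|x|^2}\varphi(x),\quad\forall x\in E.
\end{equation}

\medskip\noindent\emph{Step 2: survival near the boundary.}
We show that
\begin{equation}
\label{eq:boundary}
u_t(x)\leq C(M+t^{-1})\sqrt{\underline x}\quad\text{if }M\geq1,\ |x|\leq M,\ t>0.
\end{equation}
Choose $i$ with $x_i$ minimal, and let $\mathcal D=\{y\in E:|y|<2M,\ y_i<\delta/M\}$. For a small $\delta\in(0,1)$ independent of $M$,
\[
L\sqrt{y_i}=\frac1{\sqrt{y_i}}\Big(-\frac{\sigma_i}8+\frac{y_i}2\big(r_i-(Ay)_i\big)\Big)\leq-1\quad\text{on }\mathcal D.
\]
If $x\notin\mathcal D$, then~\eqref{eq:boundary} is trivial. Otherwise, let $T$ be the exit time from $\mathcal D$ and $X_T\in\RR_+^d$ the exit point. It\^o's formula gives $\EE_xT+\EE_x\sqrt{X^i_T}\leq\sqrt{x_i}$. The function $f(y)=(|y|-|x|)^2$ satisfies $Lf\leq CM^3$ on $\mathcal D$, so that $\PP_x(|X_T|=2M)\leq CM\,\EE_xT$. If $t<\td$, then $T>t$, or $X^i_T=\delta/M$, or $|X_T|=2M$. Markov's inequality now gives~\eqref{eq:boundary}.

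\medskip\noindent\emph{Step 3: survival near infinity.}
We show that
\begin{equation}
\label{eq:infinity}
\PP_x(M^{-1/2}<R_M\wedge\td)\leq C\exp(-cM^{5/2}),\quad\forall x\in E,\ \forall M\geq1.
\end{equation}
Fix $S$ and $\varepsilon\leq e^{-aS}/2$ such that there is no closed $(2\varepsilon,S)$-chain. Along an $(\varepsilon,S)$-chain, $|x^k|\leq2e^{aS}|x^{k-1}|$. If we had $|x^j-x^k|\leq\varepsilon e^{-aS}|x^k|/2$ for some $j<k$, then $x^j,\ldots,x^{k-1},x^j$ would be a closed $(2\varepsilon,S)$-chain. By a packing argument, an $(\varepsilon,S)$-chain therefore has at most $J$ terms in any shell $\{R\leq|x|<2R\}$, with $J$ independent of $R$.

The starting points of the steps, up to and including the first bad one, form an $(\varepsilon,S)$-chain. Summing (S1) over those of norm at least $M$, we see that the first bad step starts from such a point with probability at most $CJ\sum_{j\geq0}\exp(-c4^jM^2)$. Outside this event, all the steps which start before $R_M\wedge\td$ are good. By (S2), we then have $R_M\wedge\td\leq CJ\sum_{j\geq0}(2^jM)^{-1}$. So, for $M$ large,
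\[
\sup_{x\in E}\PP_x(C/M<R_M\wedge\td)\leq e^{-cM^2}.
\]
Applying the Markov property $\lfloor\sqrt M/C\rfloor$ times yields~\eqref{eq:infinity}.

\medskip\noindent\emph{Step 4: Assumptions~\ref{hyp:frac} and~\ref{hyp:down}.}
Let $\alpha=1/(8d)$. The geometric mean of~\eqref{eq:boundary} and~\eqref{eq:infinity}, combined with~\eqref{eq:lower}, gives
\begin{equation}
\label{eq:level}
\PP_y(M^{-1/2}<R_M\wedge\td)\leq\exp(CM^2-cM^{5/2})\,\varphi(y)^\alpha\quad\text{if }M\geq1,\ |y|\leq2M.
\end{equation}
Let $t_k=\sum_{l\geq k}2^{-l/2}$. For $t\in(0,1]$, let $j$ be the smallest integer with $t_j\leq t/2$, so that $2^j\leq Ct^{-2}$. By~\eqref{eq:lower} and~\eqref{eq:boundary},
\begin{equation}
\label{eq:last}
u_{t/2}(y)\leq\sqrt{u_{t/2}(y)}\leq\exp(Ct^{-4})\,\varphi(y)^\alpha\quad\text{if }|y|\leq2^j.
\end{equation}
Since $R_{2^k}=0$ for $k$ large, either $R_{2^j}\leq t_j$, or there is $k\geq j$ such that $R_{2^{k+1}}\leq t_{k+1}$ and $R_{2^k}>t_k$. We apply the strong Markov property with~\eqref{eq:last} at time $R_{2^j}$ in the first case, and with~\eqref{eq:level} at time $R_{2^{k+1}}$ in the second. Using~\eqref{eq:excessive}, we get
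\[
u_t(x)\leq e\,\varphi(x)^\alpha\Big[\exp(Ct^{-4})+\sum_{k\geq0}\exp\big(C2^{2k}-c2^{5k/2}\big)\Big].
\]
This is Assumption~\ref{hyp:frac}. Next, for $4\leq M\leq nN_0$, the strong Markov property at $R_M$, \eqref{eq:boundary} and~\eqref{eq:infinity} give
\[
\PP_x(1<T_n\wedge\td)\leq C\exp(-cM^{5/2})+CMn^{-1/2}.
\]
Letting $n\to\infty$ and then $M\to\infty$ proves Assumption~\ref{hyp:down}.

\medskip\noindent\emph{Step 5: Assumption~\ref{hyp:local}.}
This step is local and follows~\cite[Sec.~5]{CV21}. The operator $L$ has smooth coefficients and is locally uniformly elliptic on the connected open set $E$. For bounded measurable $f\geq0$, the function $P_tf$ solves $\partial_tu=Lu$ on $(0,\infty)\times E$. The parabolic Harnack inequality~\cite{KS} provides, for each $n$, a constant $C_n$ independent of $f$ such that
\[
P_sf(x)\leq C_nP_{s+h}f(y),\quad\forall x,y\in K_n,\ s\geq1/2,\ h\in[1/2,n].
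\]
Fix $o\in K_1$ and let $\nu=\PP_o(X_{1/2}\in\cdot\mid X_{1/2}\in K_1)$. The first part of Assumption~\ref{hyp:local} follows by taking $x=o$ and $s=1/2$. Taking $f=1$ gives $u_t(x)\leq C_nu_t(y)$ on $K_n$ for $t\geq1/2$. For $t\leq1/2$, we have $u_t\leq1\leq\nu(u_t)/\nu(u_{1/2})$. This proves the second part, and Theorem~\ref{thm:general} applies.\qed

\subsection{Proof of Theorem~\ref{thm:SDE}}

We check that $A$ is acyclic in each case. We use the following consequence of compactness: if a continuous homogeneous function strictly decreases under $\Phi_S$ on a closed cone (minus the origin), then for small $\varepsilon$ it strictly decreases along the $(\varepsilon,S)$-chains in this cone. Note also that $p=\Phi_s(x)/|\Phi_s(x)|$ satisfies
\begin{equation}
\label{eq:replicator}
\dot p_i=p_i\big(p\cdot Ap-(Ap)_i\big),\qquad\frac d{ds}\log|\Phi_s(x)|=-p\cdot Ap .
\end{equation}

\medskip\noindent\emph{Step 1: case (i).}
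Take $S=1$. We have $\dot p_1=p_1(1-p_1)\ell(p_1)$ with $\ell$ affine. By nondegeneracy, $p\cdot Ap\neq0$ at each equilibrium of this equation. If $\ell\equiv0$, then $|\Phi_1(x)|-|x|$ has a constant nonzero sign, and $A$ is acyclic.

Otherwise there are at most three equilibria. Cut $[0,1]$ at finitely many non-equilibrium points, so that each resulting closed interval either contains no equilibrium, or is such that $|\Phi_1(x)|-|x|$ does not vanish above it. For small $\varepsilon$, a chain can cross each cut point in one direction only. A closed chain must then stay above a single interval. This is impossible, since either $x_1/|x|$ or $|x|$ is strictly monotone there.

\medskip\noindent\emph{Step 2: case (ii).}
The derivative of $x\cdot DAx$ along~\eqref{eq:flow} is $-2\sum_iD_{ii}x_i(Ax)_i^2/|x|$. It is negative by nondegeneracy, so $A$ is acyclic.

\medskip\noindent\emph{Step 3: strictly semimonotone matrices.}
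Up to a sign, these are the B-matrices which characterize boundedness of deterministic Lotka--Volterra systems~\cite[Sec.~15.2]{HS}, and we use the classical time-averaging argument. Let $\Gamma$ be a union of closed faces of the unit simplex such that every $y\in\Gamma$ has $y_i(Ay)_i>0$ for some $i$. We claim that, for some $S>0$,
\begin{equation}
\label{eq:contract}
|\Phi_S(x)|\leq|x|/2\quad\text{whenever }x/|x|\in\Gamma.
\end{equation}
If not, a limit of empirical measures of orbits of~\eqref{eq:replicator} is an invariant probability measure $m$ on $\Gamma$ with $\int p\cdot Ap\,dm\leq0$. By ergodic decomposition, we can take $m$ ergodic. It is then carried by the relative interior of one face, which contains $y=\int p\,dm$. If $y_i>0$, Birkhoff's theorem and Poincar\'e recurrence show that $\frac d{ds}\log p_i$ has mean zero under $m$. Thus $(Ay)_i=\int p\cdot Ap\,dm\leq0$ for all such $i$, a contradiction.

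If $A$ is strictly semimonotone, \eqref{eq:contract} holds on the whole orthant, so $A$ is acyclic. Moreover, \eqref{eq:gronwall} gives $\EE_x[|Z_S|;\,S<\zeta]\leq|x|/2+C$, so that $\EE_x[|Z_{kS}|;\,kS<\zeta]$ is bounded in $k$. By~\eqref{eq:gronwall} again, explosion at time $\td$ requires $\zeta=\infty$ and $|Z_s|\to\infty$. By Fatou's lemma, this has probability $0$. Principal submatrices of $A$ are strictly semimonotone, so the argument can be repeated after each extinction. Hence (iii) holds.

\medskip\noindent\emph{Step 4: the other nondegenerate matrices lead to explosion.}
Suppose that $A$ is not strictly semimonotone. Choose $y\in\RR_+^d\setminus\{0\}$ of minimal support such that $y_i(Ay)_i\leq0$ for all $i$. Starting the other species from $0$, we may assume that $y$ has full support, now with $d\geq1$. Then $Ay\leq0$ coordinatewise, and~\eqref{eq:contract} applies to the boundary of the simplex (which is empty if $d=1$).

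No $z\in\RR_+^d\setminus\{0\}$ satisfies $Az\geq0$. Indeed, for the largest $t$ such that $y-tz\geq0$, we would have $A(y-tz)\leq0$. Minimality would give $y=tz$ and then $Ay=0$, contradicting nondegeneracy. By separation and a small perturbation, there is $q\in(0,\infty)^d$ with $|q|=1$ and $q\cdot Ax\leq-c|x|$ on $\RR_+^d$. The function $H(x)=\prod_ix_i^{q_i}\leq|x|$ thus satisfies $H(\Phi_s(x))\geq e^{cs}H(x)$.

Replacing $S$ by a multiple, we may assume that $H\circ\Phi_S\geq4H$. Let $h(x)=H(x)/|x|$. By~\eqref{eq:contract} and continuity, there is $\delta\in(0,1/d)$ such that $|\Phi_S(x)|\leq|x|$, and hence $h(\Phi_S(x))\geq4h(x)$, when $h(x)\leq\delta$. When $h(x)\geq\delta$, we have $h(\Phi_S(x))\geq4\delta e^{-aS}$. So $\Phi_S$ maps the nonempty cone $\mathcal C=\{h\geq\delta e^{-aS}\}$, which has a compact base in $E$, into $\{h\geq4\delta e^{-aS}\}$.

For small $\varepsilon$, a good step started in $\mathcal C$ therefore stays away from the boundary, ends in $\mathcal C$, and at least doubles $H$. By (S1), starting from $x\in\mathcal C$, all the steps are good with probability at least $1-C\sum_{k\geq0}\exp(-c4^kH(x)^2)$. This is positive for large $x$. On this event $|X|$ tends to infinity, and it does so in finite time by (S2). Hence (iii) fails.\qed

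\section{Processes without uniform convergence}
\label{sec:sharp}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}~(i)]
Normalize $|y|=1$ and let $B=\mathrm{diag}(y)A$. By Lyapunov's theorem on $\RR^d/\RR y$, there is a quadratic form $Q\geq0$ with kernel $\RR y$ such that $\nabla Q(x)\cdot Bx\geq cQ(x)$. Let $\eta(x)=\sqrt{Q(x)}/|x|$.

As $0$ is a simple eigenvalue, $B$ has a left null vector $l$ with $l\cdot y=1$. Set $q_i=l_iy_i$ and $H(x)=\prod_ix_i^{q_i}$. Since $\sum_iq_i=1$ and $q\cdot Ax=0$ for all $x$, the function $H$ is homogeneous of degree one and $L_0H=0$, where $L_0=-\sum_ix_i(Ax)_i\partial_i$.

We work in a region where $\eta$ is small and $|x|$ is large. There, $H(x)$ and all the $x_i$ are comparable to $|x|$. In both models, Taylor's formula gives, for smooth $f$,
\[
|Lf(x)-L_0f(x)|\leq C|x|\,|\nabla f(x)|+C|x|^2\sup_{|x'-x|\leq1}|\nabla^2f(x')|.
\]
Hence $LH\leq CH$ and $L(1/H)\leq C/H$. Both $Ax$ and $x-|x|y$ are $O(\sqrt{Q(x)})$, so that $x_i(Ax)_i=|x|(Bx)_i+O(Q(x))$. It follows that $L_0\eta^4\leq(-c+C\eta)|x|\eta^4$. Thus, in our region,
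\[
L\eta^4\leq-c|x|\eta^4+C\eta^2+C|x|^{-2}\leq C/|x|.
\]
For small $\delta>0$, the function $U=1/H+\eta^4$ therefore satisfies $LU\leq CU$ on $\{U<\delta\}$. No extinction occurs from this set, and $LH\leq CH$ rules out explosion inside it. Optional stopping gives
\[
\PP_x\big(t<\td,\ U(X_t)<\delta\big)\geq1-e^{Ct}U(x)/\delta .
\]
For $x^N=(\lceil Ny_i\rceil)_i$, we have $U(x^N)\to0$. So, for each $t$, the laws $\PP_{x^N}(X_t\in\cdot\mid t<\td)$ leave every compact subset of $E$ as $N\to\infty$. This contradicts~\eqref{eq:unif}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}~(ii)]
For the birth and death process, take $(\lambda_1,\lambda_2)=(4,2)$, $(\mu_1,\mu_2)=(1,3)$, $c_{12}=1$, $\gamma_{21}=2$, and no other interaction. Let $g(n)=n_1n_22^{-|n|}$ and $h(n)=n_2g(n)$. Then
\[
\frac{Lg}g=\sum_i\Big[b_i(n)\frac{1-n_i}2+d_i(n)(n_i-2)\Big]=-5,\qquad Lh\geq-5h-6(n_2-1)g\geq-11h.
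\]
For the diffusion, take $\sigma_1=\sigma_2=2$, $(r_1,r_2)=(2,0)$ and $Ax=(x_2,-x_1)$. Let $g(x)=x_1x_2e^{-|x|}$ and $h(x)=|x|g(x)$. Then
\[
Lg=-2g,\qquad Lh=(4+2x_1-4|x|)g\geq-4h.
\]
In both cases $A$ is invertible, and $g,h$ are bounded, positive on $E$, and vanish at the boundary and at infinity. Hence $P_tg\leq g$ and $P_th\geq e^{-11t}h$, so that $P_th/P_tg$ is unbounded on $E$ for every $t$. Under~\eqref{eq:unif}, this ratio would converge uniformly to $\nu_{QSD}(h)/\nu_{QSD}(g)$.
\end{proof}

\end{document}
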